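\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Large deviations for the Dean--Kawasaki equation]{A Short Proof of Large Deviations for the Dean--Kawasaki Equation with Biot--Savart and Keller--Segel Interactions}
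\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the large deviation theorem of Ji, Sun and Wu for the regularized Dean--Kawasaki equation on the two-dimensional torus with Biot--Savart and Keller--Segel interactions. The proof also removes their restriction of the lower bound to regular trajectories. It works with the weak form of the equation throughout and uses no kinetic formulation. Weak--strong uniqueness for the skeleton equation follows from an energy estimate in $H^{-1}$. The paths to which this estimate applies approximate every path of finite cost, by one application of the heat semigroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Dean--Kawasaki equation \cite{Dea96,Kaw98} describes the density of a large system of diffusing particles by a conservative SPDE. Its small-noise large deviations are expected to reproduce the action of macroscopic fluctuation theory \cite{BDGJL}. We study this question on the unit torus $\T=\mathbb{R}^2/\mathbb{Z}^2$ for the interaction
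\[
\cV[\rho]=V*\rho,\qquad V=-(\kappa_1+\kappa_2\mathbb{J})\nabla\cG,\qquad \kappa_1,\kappa_2\in\mathbb{R}.
\]
Here $-\Delta\cG=\delta_0-1$ and $\mathbb{J}$ is the rotation by $\pi/2$. The first part of $V$ is the Keller--Segel kernel, which is attractive when $\kappa_1<0$. The second is the Biot--Savart kernel.

Let $(e_k)_{k\in\mathbb{Z}^2}$ be the real orthonormal basis of sines and cosines, and let $(B_k)$ be independent planar Brownian motions. Put
\[
W_K=\sum_{|k|\le K}e_kB_k,\qquad n_K=\sum_{|k|\le K}1,\qquad N_K=\sum_{|k|\le K}|k|^2 .
\]
We consider the regularized Dean--Kawasaki equation, whose It\^o form is
\begin{equation}\label{spde}
\mathrm{d}\rho=\Big[\Delta\rho-\nabla\cdot(\rho\cV[\rho])+\frac{\eps n_K}{2}\nabla\cdot\big(s_\eta'(\rho)^2\nabla\rho\big)\Big]\mathrm{d}t-\sqrt\eps\,\nabla\cdot\big(s_\eta(\rho)\dd W_K\big),\qquad \rho(0)=\rho_0,
\end{equation}
on $Q_T=(0,T)\times\T$. Each $s_\eta\in C^1([0,\infty))$ has a bounded derivative, and
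\begin{equation}\label{ass-s}
0\le s_\eta(\zeta)\le C_s\sqrt\zeta,\qquad s_\eta\to\sqrt{\cdot}\ \text{ locally uniformly as }\eta\to0 .
\end{equation}

Ji, Sun and Wu \cite[Theorem 1.3]{JSW26} proved a large deviation upper bound for \eqref{spde}, and a lower bound restricted to a class of regular paths. The purpose of this paper is to prove their theorem by elementary means.

\subsection{Main results}

Let $\Psi(\zeta)=\zeta\log\zeta-\zeta$. We fix $\rho_0\ge0$ with $\int_{\T}\Psi(\rho_0)<\infty$ and mass $m=\int_{\T}\rho_0>0$. Let $C_{\rm GN}$ be the infimum of the constants $c$ for which
\[
\|f\|_{L^4}\le c\,\|\nabla f\|_{L^2}^{1/2}\|f\|_{L^2}^{1/2}+C\|f\|_{L^2}\qquad\text{for all }f\in H^1(\T)
\]
holds with some $C$. We assume the smallness condition
\begin{equation}\label{small}
-\kappa_1C_{\rm GN}^4\,m<4,
\end{equation}
and we let $K=K(\eps)$ and $\eta=\eta(\eps)$ satisfy, as $\eps\to0$,
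\begin{equation}\label{scaling}
K\to\infty,\qquad \eta\to0,\qquad \eps N_K=O(1),\qquad \eps n_K\|s_\eta'\|_{L^\infty}^2\to0 .
\end{equation}

Write $\cD(\rho)=\int_{Q_T}|\nabla\sqrt\rho|^2$ and
\[
\mathcal{E}_{\rm fin}=\{\rho\in L^\infty(0,T;L^1(\T)):\ \rho\ge0,\ \cD(\rho)<\infty\}.
\]
A \emph{test function} is a function $\varphi\in C^\infty([0,T]\times\T)$ with $\varphi(T)=0$. For a test function $\varphi$ and a nonnegative $\rho\in L^2(Q_T)$, set
\begin{align*}
\cL_\rho(\varphi)&=-\int_{\T}\rho_0\,\varphi(0)-\int_{Q_T}\rho\,\big(\partial_t\varphi+\Delta\varphi+\cV[\rho]\cdot\nabla\varphi\big),\\
\Lambda(\rho,\varphi)&=\cL_\rho(\varphi)-\frac12\int_{Q_T}\rho|\nabla\varphi|^2 .
\end{align*}
We have $\mathcal{E}_{\rm fin}\subset L^2(Q_T)$ by \eqref{lady} below. The rate function on $L^1(Q_T)$ is
\begin{equation}\label{rate}
\cI(\rho)=\sup_\varphi\Lambda(\rho,\varphi)\quad\text{if }\rho\in\mathcal{E}_{\rm fin},\qquad \cI(\rho)=+\infty\quad\text{otherwise}.
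\end{equation}

\begin{theorem}\label{main}
Assume \eqref{ass-s}, \eqref{small} and \eqref{scaling}. For each $\eps$, let $\rho^\eps$ be any probabilistically weak solution of \eqref{spde} in the sense of Definition \ref{def-weak}, and let $\mu^\eps$ be its law on $L^1(Q_T)$. Then, for every open set $G$ and every closed set $F$ in $L^1(Q_T)$,
\begin{align}
\liminf_{\eps\to0}\eps\log\mu^\eps(G)&\ge-\inf_G\cI,\label{LB}\\
\limsup_{\eps\to0}\eps\log\mu^\eps(F)&\le-\inf_F\cI.\label{UB}
\end{align}
Moreover, the sublevel sets of $\cI$ are compact.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{JSW26}, for the following reasons.
\begin{enumerate}
\item The smallness condition there is $-\kappa_1C_{\rm GN}m<4$. It implies \eqref{small}, because $C_{\rm GN}\le1$ by \eqref{lady}.
\item The scaling there is $K\to\infty$, $\eta\to0$, $\eps N_K\to0$ and $\eps N_K\|s'_\eta\|_{L^\infty}^2=O(1)$. It implies \eqref{scaling}, because $n_K/N_K\to0$.
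\item Weak solutions there must also obey a pathwise entropy inequality. We require only $\cD(\rho^\eps)<\infty$ almost surely.
\item The rate function is the same; see Remark \ref{rem-rate}.
\item The lower bound there has $G\cap\mathcal{C}_0$ in place of $G$ in the infimum, where $\mathcal{C}_0=\bigcup_{p>2}L^\infty(0,T;W^{1,p}(\T))$. Whether $\mathcal{C}_0$ can be dropped is asked in \cite[Remark 1.4]{JSW26}.
\end{enumerate}
The existence of solutions is a separate result, \cite[Theorem 1.2]{JSW26}. We neither use nor reprove it.
\end{remark}

\subsection{Related literature}

Fehrman and Gess developed the kinetic solution theory of the Dean--Kawasaki equation with correlated noise \cite{FG24}, and its large deviation theory \cite{FG23}. Nonlocal interactions of Ladyzhenskaya--Prodi--Serrin type were added in \cite{WWZ22,WZ24}. The kernel $V$ is too singular for those results, and was treated in \cite{JSW26}.

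More recently, Ji \cite{Ji26} proved well-posedness and a full large deviation principle for the equation with the exact square root, in the whole range $-\kappa_1m<8\pi$. That proof combines kinetic solutions, an $L^1$ comparison estimate of Osgood type and the weak convergence method. It goes beyond the present paper in two respects: we treat neither the exact square root nor the sharp mass threshold. Our contribution is that the theorem for \eqref{spde} needs none of these three tools, and does not need uniqueness for the skeleton equation with a general $L^2$ control.

The scheme we follow is classical. Exponential martingales give the upper bound, and a change of measure followed by a density argument gives the lower bound; see \cite{DG87,KOV89}, and \cite{Mar10} for conservative SPDEs. The closest work in method is that of Chen and Ge \cite{CG25} on stochastic point vortices. They use Delort's symmetrization \cite{Del91} for exponential tightness. They also approximate paths of finite action by regular ones, controlling the singular term by the space-time $L^2$ norm. We use both ideas.

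The remaining ingredients have the following origins. The cancellation of the It\^o terms in the entropy balance is from \cite{FG24}. Absorbing the quadratic variation of the entropy martingale into the dissipation is from \cite[Section 4.1]{JSW26}. Estimating the velocity by the Hardy--Littlewood--Sobolev inequality and the Fisher information is done in \cite{FHM14,Ji26}. The contraction property in Lemma \ref{smooth} is that of \cite[Lemma 8.1.10]{AGS08}. Starting an approximating path with a short stretch of parabolic flow is a standard device in hydrodynamic large deviations \cite{QRV99,BLM09}. Finally, our uniqueness proof adapts the energy method for the two-dimensional Navier--Stokes equations \cite{Lad59,LP59}.

\subsection{Key ideas and technical comments}

The lower bound rests on the skeleton equation
\begin{equation}\label{ske}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\cV[\rho])-\nabla\cdot(\sqrt\rho\,g),\qquad\rho(0)=\rho_0,\qquad g\in L^2(Q_T;\mathbb{R}^2).
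\end{equation}

\medskip\noindent{\bf Uniqueness in $H^{-1}$.}
The proofs in \cite{JSW26,Ji26} compare two solutions in $L^1$, within the kinetic framework. We compare them in $H^{-1}$, where an ordinary energy estimate is available. The scaling criticality of $V$ is harmless there, because the interaction enters Gronwall's lemma only through the scale-invariant norms $\|\rho\|_{L^2(Q_T)}$ and $\|\cV[\rho]\|_{L^4(Q_T)}$. The square root is harmless as soon as $g$ carries a factor $\sqrt\rho$, because $|\sqrt u-\sqrt\rho|\sqrt\rho\le|u-\rho|$.

\medskip\noindent{\bf The interaction is a control of finite cost.}
The field $\sqrt\rho\,\cV[\rho]$ belongs to $L^2(Q_T)$ and depends continuously on $\rho$. We may therefore add it to $g$, smooth the resulting linear equation with the heat semigroup, and subtract the interaction again. No commutator has to be estimated. The smoothed control has the form needed for uniqueness.

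\medskip\noindent{\bf One compact set for both bounds.}
After symmetrization, every Fourier mode of $\rho^\eps$ has a bounded drift. Time regularity then follows from Jensen's inequality. On the resulting compact sets, both large deviation bounds reduce to finitely many test functions, and so to finitely many real martingales. We never pass to the limit in an SPDE.

\subsection{Structure of the paper}

Section \ref{sec-pre} contains the definitions and two deterministic lemmas. Exponential tightness is proved in Section \ref{sec-exp}. Section \ref{sec-lb} proves the lower bound, using a uniqueness statement whose proof is given in Section \ref{sec-uniq}. Section \ref{sec-ub} proves the upper bound.

\subsection{Use of notations}

We write $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ for the $L^p$ norm and the $L^2$ pairing on $\T$. The norm and the pairing of $L^2(Q_T)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Let
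\[
\cX=\Big\{u\in L^1(Q_T):\ u\ge0,\ \int_{\T}u(t)=m\text{ for a.e. }t\Big\},\qquad \cX_2=\cX\cap L^2(Q_T).
\]
The heat semigroup is $S_\delta=e^{\delta\Delta}$; its kernel $p_\delta$ is smooth and strictly positive. The projection onto the modes $|k|\le K$ is $P_K$, and $[M]$ is the quadratic variation of $M$. We abbreviate $s=s_{\eta(\eps)}$, and $\eps\in(0,1)$ is always small. The constants $c,C>0$ may change from line to line and do not depend on $\eps$.

\section{Preliminaries}\label{sec-pre}

\begin{definition}\label{def-weak}
A weak solution of \eqref{spde} is a nonnegative predictable $L^1(\T)$-valued process $u$, on a stochastic basis carrying the Brownian motions $B_k$, with the following properties.
\begin{enumerate}
\item Almost surely, $\int_{\T}u(t)=m$ for all $t$, and $\cD(u)<\infty$.
\item For every $\phi\in C^\infty(\T)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{weak}
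\la u(t),\phi\ra=\la\rho_0,\phi\ra+\int_0^t\Big\la u\cV[u]-\nabla u-\frac{\eps n_K}2s'(u)^2\nabla u,\nabla\phi\Big\ra\dd r+\sqrt\eps\int_0^t\la s(u)\nabla\phi,\mathrm{d}W_K\ra .
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}\label{def-ske}
A solution of \eqref{ske} with control $g$ is a function $\rho\in\cX_2$ such that $\cL_\rho(\varphi)=(\sqrt\rho\,g,\nabla\varphi)$ for every test function $\varphi$. Equivalently, for every $\phi\in C^\infty(\T)$ and almost every $t$,
\begin{equation}\label{ske-int}
\la\rho(t),\phi\ra=\la\rho_0,\phi\ra+\int_0^t\la\rho,\Delta\phi\ra+\la\rho\cV[\rho]+\sqrt\rho\,g,\nabla\phi\ra\dd r .
\end{equation}
\end{definition}

We use three classical inequalities. The first is Ladyzhenskaya's:
\begin{equation}\label{lady}
\|f\|_4^4\le\|f\|_2^2\big(\|f\|_2+\|\nabla f\|_2\big)^2 .
\end{equation}
To check the constant, note that on a circle a function exceeds its mean by at most half its total variation. Hence $f^2\le\int(f^2+|f||\partial_if|)\dd x_i$ for $i=1,2$. Multiplying these two bounds and integrating gives \eqref{lady}. In particular, $C_{\rm GN}\le1$. Taking $f=\sqrt u$ gives
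\begin{equation}\label{L2}
\|u\|^2\le2m\big(mT+\cD(u)\big)\qquad\text{for }u\in\cX .
\end{equation}

The other two inequalities are
\begin{align}
\|\nabla\cG*f\|_4^2&\le C\|f\|_1\|f\|_2,\label{hls}\\
\|\nabla\cG*f\|_4^2&\le C\|\nabla\cG*f\|_2\|f\|_2 .\label{lady2}
\end{align}
For \eqref{hls}, recall that $\nabla\cG$ is odd and that $|\nabla\cG(x)|\le C/|x|$. By the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Ste70}, convolution with $|x|^{-1}$ maps $L^{4/3}$ to $L^4$ in two dimensions. It remains to use $\|f\|_{4/3}^2\le\|f\|_1\|f\|_2$. For \eqref{lady2}, apply \eqref{lady} to the components of $\nabla\cG*f$, whose $H^1$ norms are at most $C\|f\|_2$.

\begin{lemma}\label{inter}
The interaction has the following properties.
\begin{enumerate}
\item[(a)] The maps $u\mapsto\cV[u]\in L^4(Q_T)$ and $u\mapsto\sqrt u\,\cV[u]\in L^2(Q_T)$ are well defined on $\cX_2$, and continuous for the $L^2(Q_T)$ norm.
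\item[(b)] For $f\in L^2(\T)$ and $\phi\in C^\infty(\T)$, we have $|\la f\cV[f],\nabla\phi\ra|\le C\|\nabla^2\phi\|_\infty\|f\|_1^2$.
\item[(c)] For each test function $\varphi$, the maps $u\mapsto\cL_u(\varphi)$ and $u\mapsto\Lambda(u,\varphi)$ are continuous on $\cX_2$ for the $L^1(Q_T)$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v\in\cX_2\cup\{0\}$, the bound \eqref{hls} and the inequality $|\sqrt u-\sqrt v|^2\le|u-v|$ give
\[
\|\cV[u]-\cV[v]\|_{L^4(Q_T)}^4\le Cm^2\|u-v\|^2,\qquad\|\sqrt u-\sqrt v\|_{L^4(Q_T)}^4\le\|u-v\|^2 .
\]
This proves (a). Since $V$ is odd,
\[
\la f\cV[f],\nabla\phi\ra=\frac12\iint V(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)f(x)f(y)\dd x\dd y .
\]
The kernel of this quadratic form is bounded by $C\|\nabla^2\phi\|_\infty$. This proves (b). It also shows that the form is Lipschitz in $L^1(\T)$ on densities of mass $m$, which gives (c).
\end{proof}

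The next lemma will justify the entropy balance, and it will also produce the approximating paths.

\begin{lemma}\label{smooth}
Let $u\in\cX$, and let $f\in L^2(Q_T;\mathbb{R}^2)$ vanish almost everywhere on $\{u=0\}$. Define
\[
A_\delta f=\frac{S_\delta(\sqrt u\,f)}{\sqrt{S_\delta u}} .
\]
Then $\|A_\delta f\|\le\|f\|$, and $A_\delta f\to f$ in $L^2(Q_T)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $|A_\delta f|^2\le S_\delta|f|^2$. This gives the first claim. Since $S_\delta|f|^2\to|f|^2$ in $L^1(Q_T)$, it also shows that $|A_\delta f|^2$ is uniformly integrable along any sequence $\delta\to0$, and that $A_\delta f\to0=f$ in measure on $\{u=0\}$. On $\{u>0\}$ we have $A_\delta f\to f$ in measure, because $S_\delta(\sqrt uf)\to\sqrt uf$ and $S_\delta u\to u$ in $L^1(Q_T)$. Vitali's theorem concludes the proof.
\end{proof}

From now on $u=\rho^\eps$ whenever $u$ is random. The It\^o correction in \eqref{spde} equals $\Delta\Phi_\eps(u)$, where $\Phi_\eps(\zeta)=\frac{\eps n_K}2\int_0^\zeta(s')^2$. By \eqref{scaling},
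\begin{equation}\label{Phi}
0\le\Phi_\eps(\zeta)\le\beta_\eps\zeta,\qquad\beta_\eps:=\tfrac12\eps n_K\|s'\|_{L^\infty}^2\to0 .
\end{equation}
Let $\varphi$ be a test function. We apply \eqref{weak} and the product rule, first to trigonometric polynomials in $x$ and then to $\varphi$ by approximation. The result is
\begin{equation}\label{key}
\cL_u(\varphi)=M^\varphi_T+(\Phi_\eps(u),\Delta\varphi),\qquad M^\varphi_t=\sqrt\eps\int_0^t\la s(u)\nabla\varphi,\mathrm{d}W_K\ra .
\end{equation}
By conservation of mass,
\begin{equation}\label{key2}
|(\Phi_\eps(u),\Delta\varphi)|\le C_\varphi\beta_\eps,\qquad[M^\varphi]_T\le\eps\|s(u)\nabla\varphi\|^2\le C_\varphi\eps .
\end{equation}

\section{Exponential estimates}\label{sec-exp}

For $v\in\cX$, let
\[
\mathcal{S}(v)=\sum_{k\ne0}|k|^{-8}\int_0^T\!\!\int_0^T\frac{\la v(t)-v(r),e_k\ra^2}{|t-r|^{3/2}}\dd r\dd t .
\]
This is equivalent to the squared seminorm of $v$ in $W^{1/4,2}(0,T;H^{-4})$. For $R>0$, put
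\[
\cK_R=\{v\in\cX:\ \cD(v)\le R,\ \mathcal{S}(v)\le R\}.
\]

\begin{proposition}\label{tight}
The set $\cK_R$ is compact in $L^1(Q_T)$ and bounded in $L^2(Q_T)$, and
\begin{equation}\label{s-conv}
\sup_{v\in\cK_R}\|s(v)-\sqrt v\|\to0\qquad\text{as }\eps\to0 .
\end{equation}
Moreover, there are $c_0,C_0>0$ such that, for all $R$ and all small $\eps$,
\begin{equation}\label{exp-tight}
\mu^\eps(\cK_R^c)\le2e^{(C_0-c_0R)/\eps}.
\end{equation}
\end{proposition}

\subsection{Exponential entropy dissipation estimate}

The smallness condition \eqref{small} is used only in the following lemma.

\begin{lemma}\label{fisher}
There are $c,C>0$ such that $\E\exp(c\,\cD(\rho^\eps)/\eps)\le e^{C/\eps}$.
\end{lemma}

\begin{proof}
Let $u=\rho^\eps$ and define
\[
a=2\nabla\sqrt u,\qquad j=\sqrt u\,\cV[u]-a-\frac{\eps n_K}2s'(u)^2a,\qquad h_k=s'(u)e_k\,a+\frac{s(u)}{\sqrt u}\nabla e_k,
\]
with $0/0=0$. Almost surely these fields belong to $L^2(Q_T)$, by \eqref{L2} and Lemma \ref{inter}(a), and they vanish almost everywhere on $\{u=0\}$. We have $\nabla u=\sqrt u\,a$ and $\nabla(s(u)e_k)=\sqrt u\,h_k$. Thus \eqref{weak} with $\phi=p_\delta(x-\cdot)$ shows that $u_\delta=S_\delta u$ satisfies
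\[
\mathrm{d}u_\delta=-\nabla\cdot S_\delta(\sqrt u\,j)\dd t-\sqrt\eps\sum_{|k|\le K}S_\delta(\sqrt u\,h_k)\cdot\mathrm{d}B_k .
\]
For fixed $\delta$, the coefficients are bounded, by conservation of mass, \eqref{Phi} and Lemma \ref{inter}(b). Also $m\min p_\delta\le u_\delta\le m\max p_\delta$. We may therefore apply It\^o's formula to $\Psi(u_\delta(t,x))$ and integrate in $x$. With $A_\delta$ as in Lemma \ref{smooth}, this gives
\begin{equation}\label{ito}
\int_{\T}\Psi(u_\delta(T))-\int_{\T}\Psi(S_\delta\rho_0)=(A_\delta a,A_\delta j)+\frac\eps2\sum_{|k|\le K}\|A_\delta h_k\|^2+M^\delta_T,
\end{equation}
where $M^\delta_t=\sqrt\eps\int_0^t\la s(u)S_\delta\nabla\log u_\delta,\mathrm{d}W_K\ra$. By Jensen's inequality and Lemma \ref{smooth},
\begin{equation}\label{qv}
[M^\delta]_T\le\eps C_s^2\int_{Q_T}u\,S_\delta|\nabla\log u_\delta|^2=\eps C_s^2\|A_\delta a\|^2\le4\eps C_s^2\,\cD(u).
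\end{equation}

The left side of \eqref{ito} is at least $-1-\int_{\T}\Psi(\rho_0)$, since $\Psi$ is convex and $\Psi\ge-1$. To find the limit of the right side, we use the identities
\[
\sum_{|k|\le K}e_k^2=n_K,\qquad\sum_{|k|\le K}e_k\nabla e_k=0,\qquad\sum_{|k|\le K}|\nabla e_k|^2=4\pi^2N_K,\qquad\nabla\cdot\cV[u]=\kappa_1(u-m).
\]
By Lemma \ref{smooth}, the first two terms on the right of \eqref{ito} converge almost surely, as $\delta\to0$, to
\begin{equation}\label{limit}
(a,j)+\frac\eps2\sum_{|k|\le K}\|h_k\|^2=-4\cD(u)-\kappa_1\|u-m\|^2+2\pi^2\eps N_K\Big\|\frac{s(u)}{\sqrt u}\Big\|^2 .
\end{equation}
Here the terms containing $s'(u)$ have cancelled. The integration by parts in $(\nabla u,\cV[u])$ is valid because $\nabla u\in L^{4/3}(Q_T)$, $\cV[u]\in L^4(Q_T)$ and $u\in L^2(Q_T)$.

By \eqref{small} there is $\gamma>C_{\rm GN}^4$ with $-\kappa_1\gamma m<4$. The definition of $C_{\rm GN}$, applied to $\sqrt u$, gives
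\[
\|u-m\|^2\le\|u\|^2\le\gamma m\,\cD(u)+C .
\]
Since $\eps N_K$ is bounded, \eqref{limit} is at most $C-\sigma\cD(u)$, where $\sigma=4-\max(-\kappa_1,0)\gamma m>0$. Hence
\[
\liminf_{\delta\to0}M_T^\delta\ge\sigma\cD(u)-C\qquad\text{almost surely}
\]
along any fixed sequence $\delta\to0$.

For every $\lambda>0$ and every $\delta$, we have $\E\exp\big(\frac\lambda\eps M^\delta_T-\frac{\lambda^2}{2\eps^2}[M^\delta]_T\big)\le1$. By \eqref{qv} and Fatou's lemma,
\[
\E\exp\Big(\frac{(\lambda\sigma-2\lambda^2C_s^2)\cD(u)-\lambda C}\eps\Big)\le1 .
\]
Take $\lambda=\sigma/(4C_s^2)$.
\end{proof}

\subsection{Proof of Proposition \ref{tight}}

We first bound $\mathcal{S}(u)$, by the averaging argument familiar from applications of \cite{GRR70}. For $k\ne0$ and $r\neq t$, let
\[
X_{k,r,t}=\frac{\la u(t)-u(r),e_k\ra}{|k|^2|t-r|^{1/2}} .
\]
Take $\phi=e_k$ in \eqref{weak}. The drift is $\la u+\Phi_\eps(u),\Delta e_k\ra+\la u\cV[u],\nabla e_k\ra$, which is bounded by $C|k|^2$ according to \eqref{Phi} and Lemma \ref{inter}(b). The quadratic variation of the martingale part grows at rate at most $C\eps|k|^2$. Therefore $|X_{k,r,t}|\le C+|Y|$, where $Y$ is the terminal value of a continuous martingale that starts at zero and has quadratic variation at most $C_1\eps$.

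It follows that $\E e^{\lambda Y}\le e^{C_1\eps\lambda^2/2}$ for all real $\lambda$. Averaging over a centered Gaussian $\lambda$ of variance $1/(2C_1\eps)$ gives $\E e^{Y^2/(4C_1\eps)}\le\sqrt2$. So
\[
\E\exp(cX_{k,r,t}^2/\eps)\le e^{C/\eps}\qquad\text{uniformly in }k,r,t .
\]
Now $\mathcal{S}(u)$ is the integral of $X_{k,r,t}^2$ against the weight $|k|^{-4}|t-r|^{-1/2}$, which has finite total mass. Jensen's inequality yields $\E\exp(c\,\mathcal{S}(u)/\eps)\le e^{C/\eps}$. Together with Lemma \ref{fisher} and Markov's inequality, this proves \eqref{exp-tight}.

The set $\cK_R$ is bounded in $L^2(Q_T)$ by \eqref{L2}. By \eqref{ass-s}, $\sup_{\zeta\geq0}|s(\zeta)-\sqrt\zeta|/(1+\zeta)\to0$. These two facts give \eqref{s-conv}.

For compactness we use the Aubin--Lions--Simon lemma \cite[Corollary 5]{Sim87}. It states that if $X\subset B\subset Y$ are Banach spaces with $X\subset B$ compact, and $\alpha>0$, then bounded subsets of $L^2(0,T;X)\cap W^{\alpha,2}(0,T;Y)$ are relatively compact in $L^2(0,T;B)$. Since $\|\nabla v\|_1\le2\sqrt m\,\|\nabla\sqrt v\|_2$, it applies to $\cK_R$ with $X=W^{1,1}$, $B=L^1$, $Y=H^{-4}$ and $\alpha=1/4$. Finally, $\cK_R$ is closed in $L^1(Q_T)$. Indeed, $\cX$ is closed, $\mathcal{S}$ is lower semicontinuous by Fatou's lemma, and $\cD$ is lower semicontinuous because $v\mapsto\sqrt v$ is continuous from $L^1(Q_T)$ to $L^2(Q_T)$.\qed

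\section{Lower bound for large deviations}\label{sec-lb}

We begin with the usual representation of a path of finite cost.

\begin{lemma}\label{riesz}
If $\cI(\rho)<\infty$, then $\rho$ solves \eqref{ske} with a control $g$ that vanishes almost everywhere on $\{\rho=0\}$ and satisfies $\frac12\|g\|^2=\cI(\rho)$.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by its real multiples in \eqref{rate} gives $|\cL_\rho(\varphi)|\le\sqrt{2\cI(\rho)}\,\|\sqrt\rho\,\nabla\varphi\|$. Test functions independent of $x$ then show that $\rho$ has mass $m$, so $\rho\in\cX_2$. By the Riesz theorem, $\cL_\rho(\varphi)=(g,\sqrt\rho\,\nabla\varphi)$ for some $g$ in the $L^2$ closure of the fields $\sqrt\rho\,\nabla\varphi$. This $g$ vanishes on $\{\rho=0\}$, and the supremum in \eqref{rate} equals $\frac12\|g\|^2$.
\end{proof}

\begin{remark}\label{rem-rate}
In \cite{JSW26} the supremum runs over all smooth $\varphi$ and contains the boundary term $\la\rho,\varphi\ra|_0^T$. The initial value there must be read as $\rho_0$; otherwise a constant path of any mass would have zero cost. With this reading the two definitions agree. The supremum in \cite{JSW26} is clearly at least ours. If ours is finite, then \eqref{ske-int} provides a weakly continuous version of $\rho$, and
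\[
\la\rho(T),\varphi(T)\ra+\cL_\rho(\varphi)=(g,\sqrt\rho\,\nabla\varphi)\qquad\text{for all smooth }\varphi .
\]
The supremum in \cite{JSW26} is thus at most $\frac12\|g\|^2=\cI(\rho)$.
\end{remark}

We call $(\rho,g)$ a \emph{regular pair} if $\rho$ solves \eqref{ske} with control $g$ and
\[
g=\sqrt\rho\,\big(b-\cV[\rho]\big)\qquad\text{for some }b\in L^2(0,T;L^\infty(\T;\mathbb{R}^2)).
\]
In other words, $\rho\in\cX_2$ solves the linear equation $\partial_t\rho=\Delta\rho-\nabla\cdot(\rho b)$ with initial value $\rho_0$. The next statement is proved in Section \ref{sec-uniq}.

\begin{proposition}\label{uniq}
If $(\rho,g)$ is a regular pair, then $\rho$ is the only solution of \eqref{ske} with control $g$.
\end{proposition}

Uniqueness gives the lower bound at regular pairs.

\begin{proposition}\label{tilt}
Let $(\rho,g)$ be a regular pair, and let $G\subset L^1(Q_T)$ be an open set containing $\rho$. Then
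\[
\liminf_{\eps\to0}\eps\log\mu^\eps(G)\ge-\tfrac12\|g\|^2 .
\]
\end{proposition}

\begin{proof}
Let $u=\rho^\eps$ and $\mathrm{d}\Qq=Z\dd\Pp$, where
\[
Z=\exp\Big(\frac1{\sqrt\eps}\int_0^T\la g,\mathrm{d}W_K\ra-\frac1{2\eps}\|P_Kg\|^2\Big).
\]
By Girsanov's theorem, $\widetilde W_K=W_K-\eps^{-1/2}\int_0^\cdot P_Kg$ is under $\Qq$ a Wiener process with the covariance of $W_K$. We claim that $\Qq(u\in G)\to1$.

Fix $R$ with $c_0R>C_0+\|g\|^2$. Since $\E Z^2\le e^{\|g\|^2/\eps}$, the Cauchy--Schwarz inequality and \eqref{exp-tight} give
\[
\Qq(u\notin\cK_R)^2\le\E Z^2\,\mu^\eps(\cK_R^c)\to0 .
\]

Next, let $H_v(\varphi)=\cL_v(\varphi)-(\sqrt v\,g,\nabla\varphi)$. This is continuous in $v\in\cK_R$, by Lemma \ref{inter}(c) and the continuity of $v\mapsto\sqrt v\in L^2(Q_T)$. By Proposition \ref{uniq}, no $v\in\cK_R\setminus G$ solves \eqref{ske} with control $g$. So for each such $v$ there is a test function with $H_v(\varphi)>1$. As $\cK_R\setminus G$ is compact, there are $\varphi_1,\dots,\varphi_n$ such that
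\[
\max_{i\le n}H_v(\varphi_i)>1\qquad\text{for all }v\in\cK_R\setminus G .
\]
On the other hand, \eqref{key} gives, for each fixed $\varphi$,
\[
H_u(\varphi)=(\Phi_\eps(u),\Delta\varphi)+\big(s(u)P_Kg-\sqrt u\,g,\nabla\varphi\big)+\sqrt\eps\int_0^T\la s(u)\nabla\varphi,\mathrm{d}\widetilde W_K\ra .
\]
By \eqref{key2}, the first term is $O(\beta_\eps)$ and the third has second moment $O(\eps)$ under $\Qq$. The second term is bounded by
\[
C_\varphi\big(\|s(u)-\sqrt u\|\,\|g\|+\|P_Kg-g\|\big),
\]
which tends to zero uniformly on $\{u\in\cK_R\}$ by \eqref{s-conv}. Hence $\Qq(u\in\cK_R\setminus G)\to0$, and the claim follows.

Finally,
\[
\eps\log Z=\sqrt\eps\int_0^T\la g,\mathrm{d}\widetilde W_K\ra+\frac12\|P_Kg\|^2,
\]
and the stochastic term has second moment $O(\eps)$ under $\Qq$. So for every $\ell>\frac12\|g\|^2$,
\[
\mu^\eps(G)\ge e^{-\ell/\eps}\,\Qq\big(u\in G,\ \eps\log Z\le\ell\big)=e^{-\ell/\eps}(1-o(1)).\qedhere
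\]
\end{proof}

It remains to approximate an arbitrary path of finite cost by regular pairs.

\begin{proposition}\label{dense}
Let $\cI(\rho)<\infty$, and let $g$ be the control of Lemma \ref{riesz}. There are regular pairs $(\rho_\delta,g_\delta)$ such that $\rho_\delta\to\rho$ and $g_\delta\to g$ in $L^2(Q_T)$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Put $f=g+\sqrt\rho\,\cV[\rho]$. Then $f\in L^2(Q_T)$ by Lemma \ref{inter}(a), $f$ vanishes on $\{\rho=0\}$, and
\[
\partial_t\rho=\Delta\rho-\nabla\cdot(\sqrt\rho\,f).
\]
Let $A_\delta$ be the operator of Lemma \ref{smooth} with $u=\rho$. For $0<\delta<T$, define
\[
\big(\rho_\delta(t),f_\delta(t)\big)=\begin{cases}\big(S_t\rho_0,\ 0\big),&t\le\delta,\\[2pt]\big(S_\delta\rho(t-\delta),\ (A_\delta f)(t-\delta)\big),&t>\delta .\end{cases}
\]
The two pieces both take the value $S_\delta\rho_0$ at $t=\delta$. Applying \eqref{ske-int} to $S_\delta\phi$ therefore shows that
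\[
\partial_t\rho_\delta=\Delta\rho_\delta-\nabla\cdot(\sqrt{\rho_\delta}\,f_\delta),\qquad\rho_\delta(0)=\rho_0 .
\]

The heat flow $h(t)=S_t\rho_0$ satisfies $\frac{\mathrm{d}}{\mathrm{d}t}\int_{\T}\Psi(h)=-4\|\nabla\sqrt h\|_2^2$ for $t>0$. Hence $4\cD(h)\le1+\int_{\T}\Psi(\rho_0)$, and $h\in L^2(Q_T)$ by \eqref{L2}. It follows that $\rho_\delta\in\cX_2$, and that the $L^2$ norm of $\rho_\delta$ over $(0,\delta)\times\T$ tends to zero. By the strong continuity of $S_\delta$ and of translations in time, $\rho_\delta\to\rho$ in $L^2(Q_T)$. By Lemma \ref{smooth}, $f_\delta\to f$ in $L^2(Q_T)$ as well. Lemma \ref{inter}(a) now gives
\[
g_\delta:=f_\delta-\sqrt{\rho_\delta}\,\cV[\rho_\delta]\ \to\ f-\sqrt\rho\,\cV[\rho]=g\qquad\text{in }L^2(Q_T).
\]

By construction, $\rho_\delta$ solves \eqref{ske} with control $g_\delta=\sqrt{\rho_\delta}\,(b_\delta-\cV[\rho_\delta])$, where $b_\delta=f_\delta/\sqrt{\rho_\delta}$. The field $b_\delta$ vanishes for $t\le\delta$, and
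\[
\|b_\delta(t+\delta)\|_\infty=\Big\|\frac{S_\delta(\sqrt\rho f)(t)}{S_\delta\rho(t)}\Big\|_\infty\le\frac{\max p_\delta}{m\min p_\delta}\sqrt m\,\|f(t)\|_2 .
\]
Thus $b_\delta\in L^2(0,T;L^\infty)$, and the pair is regular.
\end{proof}

\begin{proof}[Proof of \eqref{LB}]
Let $\rho\in G$ with $\cI(\rho)<\infty$. For small $\delta$, the path $\rho_\delta$ of Proposition \ref{dense} lies in $G$. By Proposition \ref{tilt}, the left side of \eqref{LB} is at least $-\frac12\|g_\delta\|^2$. This tends to $-\cI(\rho)$ as $\delta\to0$.
\end{proof}

\section{Weak--strong uniqueness}\label{sec-uniq}

\begin{proof}[Proof of Proposition \ref{uniq}]
Let $v\in\cX_2$ be another solution with control $g=\sqrt\rho\,(b-\cV[\rho])$. The difference $w=v-\rho$ has mean zero and satisfies
\[
\partial_tw=\Delta w-\nabla\cdot q,\qquad w(0)=0,\qquad q=v\cV[w]+w\cV[\rho]+(\sqrt v-\sqrt\rho)g .
\]
Let $U=\nabla\cG*w$ and $y(t)=\|U(t)\|_2^2$. By \eqref{hls}, the fields $U$, $\cV[w]$ and $\cV[\rho]$ belong to $L^4(Q_T)$. Hence $q\in L^{4/3}(Q_T)$.

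By \eqref{ske-int}, $S_\delta w$ has a version that is absolutely continuous with values in $L^2(\T)$. Pairing its equation with $\cG*S_\delta w$ gives, for almost every $t$,
\[
\frac12\|S_\delta U(t)\|_2^2+\int_0^t\|S_\delta w\|_2^2=\int_0^t\la q,S_{2\delta}U\ra .
\]
Since $S_{2\delta}U\to U$ in $L^4(Q_T)$, we can let $\delta\to0$. This gives
\begin{equation}\label{energy}
\frac12y(t)+\int_0^t\|w\|_2^2=\int_0^t\la q,U\ra\qquad\text{for almost every }t .
\end{equation}
In particular, $y$ is essentially bounded.

We have $|\cV[w]|\le C|U|$ and $|\sqrt v-\sqrt\rho|\sqrt\rho\le|w|$. Therefore
\[
|q|\le Cv|U|+|w|\big(2|\cV[\rho]|+|b|\big).
\]
By \eqref{lady2}, $\|U\|_4^2\le C\|w\|_2\,y^{1/2}$. The inequalities of H\"older and Young then give
\begin{align*}
\la q,U\ra&\le C\|v\|_2\|U\|_4^2+2\|w\|_2\|\cV[\rho]\|_4\|U\|_4+\|w\|_2\|b\|_\infty\|U\|_2\\
&\le C\big(\|v\|_2+\|b\|_\infty\big)\|w\|_2\,y^{1/2}+C\|\cV[\rho]\|_4\|w\|_2^{3/2}y^{1/4}\\
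&\le\|w\|_2^2+C\big(\|v\|_2^2+\|b\|_\infty^2+\|\cV[\rho]\|_4^4\big)\,y .
\end{align*}
The coefficient of $y$ is integrable in time. So \eqref{energy} and Gronwall's lemma give $y=0$, and hence $w=-\nabla\cdot U=0$.
\end{proof}

\section{Upper bound for large deviations}\label{sec-ub}

\begin{proof}[Proof of \eqref{UB}]
Fix $R>0$ and a real number $\ell<\inf_F\cI$. For each $v\in F\cap\cK_R$ there is a test function with $\Lambda(v,\varphi)>\ell$. By Lemma \ref{inter}(c) and compactness, there are $\varphi_1,\dots,\varphi_n$ such that
\[
\max_{i\le n}\Lambda(v,\varphi_i)>\ell\qquad\text{for all }v\in F\cap\cK_R .
\]
Let $u=\rho^\eps$ and $\varphi=\varphi_i$. By \eqref{key}, \eqref{key2} and \eqref{s-conv}, on the event $\{u\in\cK_R\}$ we have
\[
M^\varphi_T-\frac1{2\eps}[M^\varphi]_T\ge\cL_u(\varphi)-C_\varphi\beta_\eps-\frac12\|s(u)\nabla\varphi\|^2\ge\Lambda(u,\varphi)-o(1),
\]
where $o(1)$ is deterministic. Since $\E\exp\big(\frac1\eps M^\varphi_T-\frac1{2\eps^2}[M^\varphi]_T\big)\le1$, Markov's inequality and \eqref{exp-tight} give
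\[
\mu^\eps(F)\le n\,e^{-(\ell-o(1))/\eps}+2e^{(C_0-c_0R)/\eps}.
\]
Thus the left side of \eqref{UB} is at most $\max(-\ell,\,C_0-c_0R)$. Let $R\to\infty$ and $\ell\uparrow\inf_F\cI$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Apply \eqref{LB} to the open set $\cK_R^c$ and compare with \eqref{exp-tight}. This shows that $\cI\ge c_0R-C_0$ outside $\cK_R$. So each sublevel set of $\cI$ lies in some $\cK_R$. On $\cK_R$, the function $\cI$ is a supremum of continuous functions. The sublevel set is therefore a closed subset of a compact set.
\end{proof}

\end{document}
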